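\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\0}{{\mathbf 0}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\cp}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Prescribed Vanishing Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=14pt
\maketitle

\begin{abstract}
We determine, up to a shift in degree, which integral homology groups and which characteristic polynomials of the monodromy occur for the Milnor fiber of a complex hypersurface singularity, isolated or not. Apart from the monodromy theorem, the only restrictions are the two that A'Campo and Deligne found on the Lefschetz numbers of the monodromy and of its square. We deduce which bouquets of spheres are stably Milnor fibers, and which rational functions are monodromy zeta functions.
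\end{abstract}

\section{Introduction}\label{sec:intro}

\footnotetext[1]{AMS subject classifications: 32S55, 32S40, 32S25, 55P25\newline Keywords: Milnor fiber, vanishing cycles, monodromy, non-isolated singularity}

At an isolated critical point of a complex analytic function, the Milnor fiber has the homotopy type of a bouquet of spheres of one dimension \cite{milnor}, and any positive number of spheres can occur. At a non-isolated critical point, the homology may be spread over many degrees and may have torsion. Much is known about how the critical locus constrains this homology. We mention the connectivity theorem of Kato and Matsumoto \cite{km}, the bounds by L\^e numbers \cite{lecycles}, and the survey \cite{siersma}. Our concern is the inverse problem: which homology groups, with which monodromy eigenvalues, occur at all?

The most general construction that we know of is due to Fern\'andez de Bobadilla \cite{bobadilla}. He showed that the local complement of any analytic germ is homotopy equivalent to a Milnor fiber with trivial monodromy. Suciu \cite{suciu} and Ishikawa and Nguyen \cite{ishikawa} have recently studied the Milnor fibers that arise in this way from polyhedral products. Cohen, Denham, and Suciu \cite{cds} and Denham and Suciu \cite{ds} used arrangements to produce $p$-torsion for every prime $p$. Such results show that a given feature appears somewhere in some Milnor fiber. They do not allow one to specify all of the homology.

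We will solve the inverse problem up to a shift in degree. It is natural to allow a shift, since adding the squares of two new variables to a function suspends its Milnor fiber twice and leaves the monodromy unchanged.

\bigskip

Let us fix some notation and recall the known restrictions.

By a {\it singular germ} we mean a non-constant analytic germ $f:(\C^n,\0)\to(\C,0)$ with a critical point at the origin. We write $F_f$ for its Milnor fiber and $T$ for its monodromy, and we put
$$
\tau_k(f):=\sum_j(-1)^j\tr\big(T^k\,|\,\widetilde H_j(F_f;\Q)\big).
$$
Thus, the Lefschetz number of $T^k$ is $1+\tau_k(f)$. By the monodromy theorem (see \cite{lemono}), the eigenvalues of $T$ are roots of unity. The next result is due to A'Campo for $k=1$ and to Deligne in general; see also \cite{dl}.

\begin{thm}[\cite{acampo1}, \cite{acampo2}]\label{thm:acampo}
If $k$ is positive and less than the multiplicity of $f$, then $\tau_k(f)=-1$.
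\end{thm}

We also need a special case of the join theorem.

\begin{thm}[\cite{sakamoto}]\label{thm:join}
If $y$ is a new variable, then $F_{f+y^2}$ is homotopy equivalent to the suspension of $F_f$. Under the suspension isomorphism on reduced homology, its monodromy corresponds to $-T$.
\end{thm}

Together with the splitting lemma, these theorems give $\tau_1(f)=-1$ and $\tau_2(f)=\pm1$ for every singular germ. One might expect these to be the first two of a long list of conditions, involving higher iterates, the torsion, or the order in which the eigenvalues appear as the degree increases. In fact, the list ends here.

Suppose that we are given finitely generated abelian groups $G_j$, for $j\in\Z$, almost all of them zero. Suppose that, for each $j$, we are also given a product $P_j$ of cyclotomic polynomials with $\deg P_j=\rank G_j$. Let $p_k(P)$ denote the sum of the $k$-th powers of the roots of $P$, and put $\tau_k:=\sum_j(-1)^jp_k(P_j)$. A {\it Moore space} will mean a complex $S^{d}\cup_m e^{d+1}$ with $m\geq2$. We prove the following as Theorem~\ref{thm:main}.

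\medskip

\noindent{\bf Theorem}. {\it There are a singular germ $f$ and an even integer $N$ such that, for all $j$, the group $\widetilde H_{j+N}(F_f;\Z)$ is isomorphic to $G_j$ and the monodromy has characteristic polynomial $P_j$ in this degree, if and only if
$$
\tau_1=-1\qquad\text{and}\qquad\tau_2=\pm1.
$$
In this case, $f$ may be taken to be a weighted homogeneous polynomial whose Milnor fiber is homotopy equivalent to a bouquet of spheres and Moore spaces.}

\medskip

In particular, the torsion is subject to no restriction. The Betti numbers are restricted, and Corollary~\ref{cor:betti} says exactly how. For instance, a bouquet of spheres of pairwise distinct dimensions has an iterated suspension which is the Milnor fiber of a singular germ if and only if its reduced Euler characteristic is $\pm1$. For zeta functions, the shift plays no role, and Corollary~\ref{cor:zeta} lists all of those that occur.

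\bigskip

The proof is a construction. We work with functions on singular cones, since cones can be glued together. When the equations of the cone have smaller weighted degree than the function, Lagrange multipliers take us back to affine space. This last step is the one used in \cite{bobadilla}, and is known in Donaldson--Thomas theory as dimensional reduction; see \cite{davison} and \cite{dp}. The difficulty is to glue without creating unwanted homology, and to put each new class in the required degree. Multiplying a cone by $\C$ moves classes in only one direction. To move them in the other, we use the six-variable example of Proposition~\ref{prop:delta}, which rests on the identity $81-80=1$.

\section{The Vanishing Datum of a Cone}\label{sec:cones}

\begin{defn}
A {\bf datum} $D$ consists of finitely generated abelian groups $D^j$, $j\in\Z$, taken up to isomorphism and almost all zero, together with a product of cyclotomic polynomials $Q_j$ of degree $\rank D^j$ for each $j$. We put $s_k(D):=\sum_j(-1)^jp_k(Q_j)$.

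The sum $D\oplus D'$ is formed by adding the groups and multiplying the polynomials. The {\bf shift} $\Sigma^kD$ is formed by raising all degrees by $k$. The {\bf twist} $D^-$ is formed by raising all degrees by $1$ and replacing every root by its negative.
\end{defn}

Note that $(D^-)^-=\Sigma^2D$, that $s_1(D^-)=s_1(D)$, and that $s_2(D^-)=-s_2(D)$.

\medskip

From now on, the coordinates on each affine space $\C^n$, $n\geq0$, carry rational weights $w_i$ with $0<w_i<1$. The words ``homogeneous'' and ``degree'' refer to these weights, and the zero polynomial is homogeneous of every degree. The group $\R_{>0}$ acts by $\lambda\cdot x=(\lambda^{w_i}x_i)$. We let $\gamma$ denote the automorphism of finite order which multiplies $x_i$ by $\exp(2\pi\sqrt{-1}\,w_i)$.

Let $g$ be a homogeneous polynomial of degree $1$, and let $Y\subseteq\C^n$ be locally closed, semialgebraic, and $\R_{>0}$-invariant. We put
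$$
Y_g:=\{x\in Y\ |\ \re g(x)\geq0\},\qquad E^j(Y,g):=H^j_c(Y_g;\Z),
$$
and we let $\cp{Y,g}$ denote the one-point compactification of $Y_g$. By semialgebraic triangulation, this is a finite pointed complex, and closed semialgebraic subsets of $Y$ give subcomplexes. Its reduced cohomology is $E^*(Y,g)$.

\begin{defn}
Suppose that $Y$ is also $\gamma$-invariant. We say that $(Y,g)$ {\bf realizes} $D$ if the groups $E^j(Y,g)$, with the characteristic polynomials of $\gamma^*$, form the datum $D$, and $\cp{Y,g}$ is stably equivalent to a bouquet of spheres and Moore spaces.
\end{defn}

The last condition is automatic when $E^*(Y,g)$ is concentrated in one degree and is either free or finite cyclic. For example, $(\C,0)$ realizes $\Z$ in degree $2$, with eigenvalue $1$. For $(\C,y^p)$, the set $Y_g$ is a union of $p$ closed sectors, and we obtain $\Z^{p-1}$ in degree $1$, with polynomial $(t^p-1)/(t-1)$.

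The next three lemmas are standard in substance, but we include the short proofs.

\begin{lem}\label{lem:dual}
Let $f\neq0$ be homogeneous of degree $1$ on $\C^n$. Then $f$ is a singular germ, and $E^j(\C^n,f)\cong\widetilde H_{2n-1-j}(F_f;\Z)$. The characteristic polynomials of $\gamma^*$ and $T$ on these groups agree. If $\cp{\C^n,f}$ is stably a bouquet of spheres and Moore spaces, then so is $F_f$.
\end{lem}

\begin{proof}
Since the weights are less than $1$, $f$ has no linear terms. The complement of $\cp{\C^n,f}$ in $S^{2n}=\C^n\cup\{\infty\}$ is $\{\re f<0\}$, which is the product of $f^{-1}(-1)$ with an open half-plane. By \cite{milnor}, \S9, $f^{-1}(-1)$ is the Milnor fiber and $\gamma$ is its monodromy. Now apply Alexander duality. It takes $\gamma^*$ to $T^{-1}$, which has the same characteristic polynomial as $T$, since $T$ is defined over $\Z$ and has finite order. Finally, $F_f$ is a Spanier--Whitehead dual of $\cp{\C^n,f}$ (see \cite{sw}), and this duality preserves spheres, Moore spaces, and bouquets.
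\end{proof}

The following is a form of the Sebastiani--Thom isomorphism.

\begin{lem}\label{lem:product}
Given $(Y,g)$ and $(Y',g')$ in separate variables, the closed inclusion $Y_g\times Y'_{g'}\subseteq(Y\times Y')_{g+g'}$ induces an isomorphism on $H^*_c$. Hence, it induces a stable equivalence $\cp{Y,g}\wedge\cp{Y',g'}\to\cp{Y\times Y',g+g'}$.
\end{lem}

\begin{proof}
The complement is the disjoint union of the open subset $U=\{\re g<0,\ \re g'\geq-\re g\}$ and the similar subset with the roles of $g$ and $g'$ reversed. Scaling the second factor identifies $U$ with $\{\re g<0,\ \re g'=-\re g\}\times[1,\infty)$. Therefore $H^*_c(U)=0$, and the same holds for the other subset.
\end{proof}

Thus, if $(Y,g)$ realizes $D$, then $(Y\times\C,g)$ realizes $\Sigma^2D$ and $(Y\times\C,g+y^2)$ realizes $D^-$.

\begin{lem}\label{lem:mult}
Let $h_1,\dots,h_r$ be homogeneous of degrees $d_i\in(0,1)$, and give new variables $z_i$ the weights $1-d_i$. Then the closed inclusion
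$$
\big(Y\cap V(h_1,\dots,h_r)\big)_g\times\C^r\ \subseteq\ (Y\times\C^r)_{g+\sum z_ih_i}
$$
induces an isomorphism on $H^*_c$, and hence a stable equivalence of one-point compactifications.
\end{lem}

\begin{proof}
The complement projects to $Y-V(h_1,\dots,h_r)$. Each fiber is a closed real half-space in $\C^r$, and so has no compactly supported cohomology.
\end{proof}

\begin{defn}
A {\bf cone} is a pair $(X,g)$, where $g$ is homogeneous of degree $1$ and $X\subseteq\C^n$ is the zero set of finitely many homogeneous polynomials whose degrees lie in $(0,1)$.

We let $\cR$ denote the set of data $D$ such that some even shift of $D$ is realized by a pair $(\C^n,f)$.
\end{defn}

A cone contains the origin, and a product of cones, with the sum of the functions, is a cone. The set $\cR$ is closed under even shifts and under twisting. By Lemma~\ref{lem:mult}, {\it every datum realized by a cone belongs to $\cR$}.

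When we glue cones, the new equations will be products of two coordinates. For this reason, we need to keep the weights small.

\begin{lem}\label{lem:weights}
Let $D\in\cR$. Then $s_1(D)=1$ and $s_2(D)=\pm1$. Some even shift of $D$ is realized by a pair $(\C^n,f)$ with all weights at most $1/2$. If $s_2(D)=1$, all of the weights may be taken less than $1/2$.
\end{lem}

\begin{proof}
Suppose that $(\C^n,f)$ realizes an even shift of $D$. Call the variables $x_i$, $y_i$, or $z_i$ according to whether their weight is less than, equal to, or greater than $1/2$. Since $f$ has degree $1$,
$$
f=q(y)+\sum y_ia_i(x)+\sum z_ib_i(x)+c(x),
$$
where $q$ is a quadratic form, say of rank $\rho$. Diagonalize $q$, complete the squares, and count the remaining $y_i$ among the $z_i$. These coordinate changes preserve the weights, and give
$$
f=y_1^2+\dots+y_\rho^2+g(x)+\sum z_ih_i(x),\qquad 0<\deg h_i\leq1/2.
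$$
Let $X$ be the zero set of the $h_i$ in $x$-space. By Lemmas~\ref{lem:product} and~\ref{lem:mult}, the cone $(X,g)$ realizes a datum $D'$, and $D$ is an even shift of $D'$ or of $(D')^-$.

An equation $h$ of degree at most $1/2$ may be replaced by the collection of all of the products $x_ih$. This does not change $X$, since $h(\0)=0$, and the new degrees are less than $1$. After finitely many replacements, all of the equations have degrees in $(1/2,1)$. Lemma~\ref{lem:mult} now gives a pair $(\C^{n'},f')$, with all weights less than $1/2$, which realizes an even shift of $D'$.

Either $f'=0$ or $f'$ has multiplicity at least $3$. In both cases, $s_1(D')=s_2(D')=1$; in the second, this follows from Lemma~\ref{lem:dual} and Theorem~\ref{thm:acampo}. Hence $s_1(D)=1$. Moreover, either $s_2(D)=1$ and we may use $f'$, or $s_2(D)=-1$ and we may use $f'+y^2$.
\end{proof}

\section{Gluing Cones}\label{sec:glue}

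We first construct a cone whose only cohomology lies in a {\bf lower} degree than that of a linear subspace inside it.

\begin{lem}\label{lem:monomial}
Let $a$ and $b$ be coprime positive integers. Then $E^*(\C^2,x^ay^b)$ is $\Z$, in degree $2$. A suitable generator restricts to $-a$ times the orientation class in $H^2_c$ of the $x$-axis, and to $b$ times the orientation class in $H^2_c$ of the $y$-axis.
\end{lem}

\begin{proof}
The Milnor fiber $\{x^ay^b=-1\}$ is a copy of $\C^*$, parameterized by $s\mapsto(s^b,cs^{-a})$, where $c^b=-1$. This gives the first claim, by Lemma~\ref{lem:dual}. Under Alexander duality, restriction to an axis sends a loop in the Milnor fiber to its linking number with that axis. The linking numbers with the $x$-axis and the $y$-axis are the winding numbers of $y$ and $x$, respectively. For the loop $|s|=1$, these are $-a$ and $b$.
\end{proof}

On $\C^6$, use coordinates $x=(x_1,x_2)$, $y=(y_1,y_2)$, and $z=(z_1,z_2)$. Give $x_1,y_1,z_1$ the weight $1/4$, and give $x_2,y_2,z_2$ the weights $13/83$, $11/83$, $18/83$. Then
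$$
\delta:=x_1^3y_1+y_1^3z_1+z_1^3x_1+x_2^3y_2^4+y_2z_2^4+z_2x_2^5
$$
is homogeneous of degree $1$. Let
$$
\Delta:=\{x=\0\}\cup\{y=\0\}\cup\{z=\0\},\qquad L:=\{y=z=\0\}\cong\C^2.
$$
The set $\Delta$ is defined by the monomials $x_iy_jz_k$, whose degrees are at most $3/4$, and so $(\Delta,\delta)$ is a cone. Since $\delta$ vanishes on $L$, the pair $(L,\delta)$ realizes $\Z$ in degree $4$.

\begin{prop}\label{prop:delta}
The cone $(\Delta,\delta)$ realizes $\Z$ in degree $2$, with eigenvalue $1$.
\end{prop}

\begin{proof}
Let $L_x=L$, $L_y$, and $L_z$ be the three coordinate copies of $\C^2$. The components of $\Delta$, and the restrictions of $\delta$ to them, are
$$
(L_x\oplus L_y,\ x_1^3y_1+x_2^3y_2^4),\quad (L_y\oplus L_z,\ y_1^3z_1+y_2z_2^4),\quad (L_z\oplus L_x,\ z_1^3x_1+z_2x_2^5).
$$
By Lemmas~\ref{lem:product} and~\ref{lem:monomial}, each of these pairs has $E^*=\Z$, in degree $4$. Suitable generators restrict to the following multiples of the orientation classes: the first to $9$ on $L_x$ and $4$ on $L_y$, the second to $3$ on $L_y$ and $4$ on $L_z$, and the third to $3$ on $L_z$ and $5$ on $L_x$.

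Consider the Mayer--Vietoris spectral sequence for the corresponding closed cover of $\Delta_\delta$. The double intersections are $L_x$, $L_y$, and $L_z$, and the triple intersection is the origin. The non-zero terms on the first page are therefore $\Z^3$ in bidegrees $(0,4)$ and $(1,4)$, and $\Z$ in bidegree $(2,0)$. Up to the signs of its three components, the differential between the first two is
$$
(\alpha_1,\alpha_2,\alpha_3)\longmapsto(9\alpha_1-5\alpha_3,\ 3\alpha_2-4\alpha_1,\ 3\alpha_3-4\alpha_2).
$$
Its determinant is $81-80=1$. Only the class of the origin survives. It has total degree $2$ and is fixed by $\gamma$.
\end{proof}

\medskip

Now let $(A,g)$ be a cone in $\C^p$, where the coordinates $u_i$ have weights $w_i<1/2$. Let $(\C^m,f)$ realize a datum $D$, and choose integers $r\geq1$ and $\ell\geq0$. We put
$$
W:=\C^p\times\C^m\times\C^r\times\Delta^\ell,\qquad W_0:=\{\0\}\times\{\0\}\times\{\0\}\times L^\ell.
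$$
Let $N_i$ be the largest integer such that $N_iw_i<1$. We give the coordinates $\xi_i$ on the first factor of $W$ the weights $1-N_iw_i\in(0,w_i]$, and the coordinates on $\C^r$ the weight $1/4$. On $\C^p\times W$, define
$$
\Psi:=\sum_{i=1}^p\xi_iu_i^{N_i}+f+\delta^{(1)}+\dots+\delta^{(\ell)},
$$
where $\delta^{(i)}$ is $\delta$ on the $i$-th copy of $\Delta$. Note that $\Psi$ vanishes on $\C^p\times W_0$.

The subspace $W_0$ is defined by the vanishing of certain coordinates, which we call {\it transverse}. Every coordinate on $W$, except possibly those on $\C^m$, has weight less than $1/2$.

\begin{lem}\label{lem:envelope}
The cone $(A\times W,g+\Psi)$ realizes $\Sigma^{2(p+r+\ell)}D$, and the inclusion of $\cp{A\times W_0,g}$ into $\cp{A\times W,g+\Psi}$ is null-homotopic.
\end{lem}

\begin{proof}
The only common zero of the $u_i^{N_i}$ in $A$ is the origin. By Lemma~\ref{lem:mult}, the pair $(A\times\C^p,\ g+\sum\xi_iu_i^{N_i})$ therefore realizes $\Z$ in degree $2p$, with eigenvalue $1$. The first claim now follows from Lemma~\ref{lem:product} and Proposition~\ref{prop:delta}.

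The function $g+\Psi$ does not depend on the coordinates on $\C^r$. Translation along a real ray in $\C^r$ extends the inclusion to a proper map $(A\times W_0)_g\times[0,\infty)\to(A\times W)_{g+\Psi}$. Its one-point compactification is the required null-homotopy.
\end{proof}

\begin{defn}\label{def:block}
Let $(Z,g)$ be a cone in $\C^p\times\C^q$. Suppose that the coordinates $u_i$ on $\C^p$ have weights less than $1/2$, and that the coordinates $v_j$ on $\C^q$ have weights at most $1/2$. If $(Z-\{v=\0\},g)$ realizes a datum $B$, we call every even shift of $B$ a {\bf block}. We call it a {\bf light block} if the weights of the $v_j$ are also less than $1/2$.
\end{defn}

\begin{prop}\label{prop:glue}
Let $D\in\cR$, and let $B$ be a block. If $B$ is light, or if $s_2(D)=1$, then $D\oplus B\in\cR$.
\end{prop}

\begin{proof}
Take $(Z,g)$ as in Definition~\ref{def:block}, put $A:=Z\cap\{v=\0\}$, and say that $(Z-A,g)$ realizes $\Sigma^{2b}B$. Take $(\C^m,f)$ as in Lemma~\ref{lem:weights}, realizing $\Sigma^{2d}D$. Form $W$ and $\Psi$ from $A$ and $f$, and let
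$$
X:=(Z\times W_0)\cup(A\times W)\ \subseteq\ Z\times W.
$$
Inside $Z\times W$, the set $X$ is defined by the products of the $v_j$ with the transverse coordinates. In each product, both factors have weight at most $1/2$ and, by hypothesis, at least one has weight less than $1/2$. Hence, $(X,g+\Psi)$ is a cone.

The space $\cp{X,g+\Psi}$ is obtained by attaching $\cp{Z\times W_0,g}$ to $\cp{A\times W,g+\Psi}$ along the subcomplex $\cp{A\times W_0,g}$. By Lemma~\ref{lem:envelope}, the attaching map is null-homotopic. Therefore,
$$
\cp{X,g+\Psi}\ \simeq\ \cp{A\times W,g+\Psi}\vee\cp{(Z-A)\times W_0,g},
$$
relative to the first summand. In particular, the long exact sequence for the closed subset $A\times W$ of $X$ breaks up into split short exact sequences. Their maps commute with $\gamma^*$, and so the characteristic polynomials multiply. Since $W_0\cong\C^{2\ell}$, we conclude that $(X,g+\Psi)$ realizes
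$$
\Sigma^{2(p+r+\ell+d)}D\ \oplus\ \Sigma^{4\ell+2b}B.
$$
Choose $r\geq1$ and $\ell\geq0$ with $\ell-r=p+d-b$. Then the two shifts are equal.
\end{proof}

\begin{prop}\label{prop:three}
Let $D_1,D_2,D_3\in\cR$, and put $D:=D_1\oplus D_2\oplus\Sigma D_3$. If $s_2(D)=\pm1$, then $D\in\cR$.
\end{prop}

\begin{proof}
Each $s_2(D_i)$ is $\pm1$, and $s_2(D)=s_2(D_1)+s_2(D_2)-s_2(D_3)$. Thus, $s_2(D_3)$ equals $s_2(D_1)$ or $s_2(D_2)$; say that it equals $s_2(D_2)$. After twisting all three data if necessary, we may assume that $s_2(D_2)=s_2(D_3)=1$. By Proposition~\ref{prop:glue}, it suffices to show that $D_2\oplus\Sigma D_3$ is a light block.

By Lemma~\ref{lem:weights}, there are pairs $(\C^m,f)$ and $(\C^p,g)$, with all weights less than $1/2$, which realize $\Sigma^{2d}D_2$ and $\Sigma^{2b}D_3$ for some $d$ and $b$. Form $W$ and $\Psi$ from $A:=\C^p$ and $f$. Let $Z:=A\times W$, with the function $g+\Psi$, and let the $v_j$ be the transverse coordinates. Then all of the weights are less than $1/2$, and $Z\cap\{v=\0\}=A\times W_0$. By Lemma~\ref{lem:envelope}, $\cp{Z-\{v=\0\},g+\Psi}$ is the cofiber of a null-homotopic map, and so is homotopy equivalent to
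$$
\cp{A\times W,g+\Psi}\ \vee\ \big(S^1\wedge\cp{A\times W_0,g}\big).
$$
As before, the characteristic polynomials multiply. The datum realized is $\Sigma^{2(p+r+\ell+d)}D_2\oplus\Sigma^{4\ell+2b+1}D_3$, and we again choose $\ell-r=p+d-b$.
\end{proof}

\section{The Realization Theorem}\label{sec:main}

Let $\Phi_n$ be the $n$-th cyclotomic polynomial. Let $C_n^j$ denote the datum consisting of a free group in degree $j$ with polynomial $\Phi_n$. For $m\geq2$, let $M_m^j$ denote the datum consisting of $\Z/m$ in degree $j$. Every datum is a sum of these {\it elementary} data.

Write $\omega(n)$ for the number of primes which divide $n$. If $n$ is square-free, then Lemma~\ref{lem:product} shows that the polynomial $\sum_{p|n}y_p^p$, where $p$ runs over these primes, realizes $C_n^{\omega(n)}$. (For $n=1$, this is the zero function on a point.) For square-free $n$, we call $C_n^j$ {\it positive} if $j\equiv\omega(n)$ modulo $2$, and {\it negative} otherwise. Thus, a positive datum lies in $\cR$, and a negative datum has the form $\Sigma U$ with $U$ positive.

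We call the other elementary data {\it neutral}. If $n$ is not square-free, write $n=a\nu$, where $\nu$ is the product of the primes which divide $n$. Then $a\geq2$ and $\Phi_n(t)=\Phi_\nu(t^a)$. Consequently,
\begin{equation}\label{eq:neutral}
p_1(\Phi_n)=0,\qquad p_2(\Phi_n)=0\ \text{ if } a\geq3,\qquad p_2(\Phi_n)=2(-1)^{\omega(n)}\ \text{ if } a=2.
\end{equation}

\begin{lem}\label{lem:blocks}
Let $m\geq2$, and let $n=a\nu$ as above.
\begin{enumerate}
\item[(i)] $M_m^3$ is a light block.
\item[(ii)] $C_n^{\omega(n)+1}$ is a block, and is light if $a\geq3$.
\item[(iii)] If $a$ is odd, then $C_n^{\omega(n)+2}$ is a light block.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take $g=vu^m$ on $Z=\C^2$, with both weights equal to $1/(m+1)$. By Lemma~\ref{lem:monomial}, the restriction from $E^2(\C^2,g)=\Z$ to $H^2_c(\{v=0\})=\Z$ is multiplication by $\pm m$. Hence, $E^*(\{v\neq0\},g)$ is $\Z/m$, in degree $3$.

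\smallskip

(ii) Take
$$
g=v^a+v^{a-1}\sum_{p|n}u_p^p
$$
on affine space, where $v$ has weight $1/a$ and $u_p$ has weight $1/(ap)$. Let $Y:=\{v\neq0\}$, and project $Y_g$ to the $v$-line.

Over a point with $\re v^a<0$, the fiber has the form $\{\re h\geq c\}$, with $h$ homogeneous and $c>0$. This set is homeomorphic to $\{\re h=c\}\times[1,\infty)$, and has no compactly supported cohomology. We may therefore restrict to the part of $Y_g$ over $\{v\neq0,\ \re v^a\geq0\}$. The latter set is a disjoint union of $a$ sectors, which $\gamma$ permutes cyclically. Each sector $S$ is the product of a closed interval with an open ray, and so $H^*_c(S)$ is $\Z$, in degree $1$.

Over $S$, choose branches of the roots of $v$ and put $y_p:=v^{(a-1)/p}u_p$. Then $g=v^a+\sum y_p^p$. By Lemma~\ref{lem:product}, the contribution of $S$ is a free group in degree $\omega(n)+1$. The map $\gamma^a$ fixes $v$ and multiplies $y_p$ by $\exp(2\pi\sqrt{-1}/p)$, and so it has characteristic polynomial $\Phi_\nu$ on this group. It follows that $\gamma^*$ has characteristic polynomial $\Phi_\nu(t^a)=\Phi_n(t)$ on the sum of the $a$ contributions.

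\smallskip

(iii) Add the term $vu_0^2$ to $g$, where $u_0$ has weight $(a-1)/(2a)$, and repeat the argument with $y_0:=v^{1/2}u_0$. The new variable raises the degree by $1$. Since $a$ is odd, $\gamma^a$ fixes $y_0$, and so the characteristic polynomial is unchanged.
\end{proof}

\begin{prop}\label{prop:neutral}
Let $D\in\cR$, and let $C$ be neutral. If $s_2(D\oplus C)=\pm1$, then $D\oplus C\in\cR$.
\end{prop}

\begin{proof}
We are free to twist $D$ and $C$ simultaneously. We have $(M_m^j)^-=M_m^{j+1}$ and, when $a$ is even, $(C_n^j)^-=C_n^{j+1}$. When $a$ is odd, Lemma~\ref{lem:blocks} covers both parities of $j$. We may therefore assume that $C$ is an even shift of one of the blocks in that lemma.

If this block is light, Proposition~\ref{prop:glue} applies. Otherwise, $a=2$ and $C$ is an even shift of $C_n^{\omega(n)+1}$, so that $s_2(C)=-2$ by \eqref{eq:neutral}. The hypothesis then forces $s_2(D)=1$, and Proposition~\ref{prop:glue} applies again.
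\end{proof}

We can now assemble the pieces. Let $G_j$, $P_j$, and $\tau_k$ be as in Section~\ref{sec:intro}.

\begin{thm}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item[(a)] There are a singular germ $f$ and an even integer $N$ such that, for all $j$, $\widetilde H_{j+N}(F_f;\Z)\cong G_j$ and the monodromy on $\widetilde H_{j+N}(F_f;\Q)$ has characteristic polynomial $P_j$.
\item[(b)] $\tau_1=-1$ and $\tau_2=\pm1$.
\item[(c)] For every sufficiently large even $N$, there is a weighted homogeneous polynomial $f$ as in (a) such that $F_f$ is homotopy equivalent to a bouquet of spheres and Moore spaces.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly, (c) implies (a).

\medskip

\noindent (a) implies (b):

Since $N$ is even, $\tau_k=\tau_k(f)$. By the splitting lemma, $f=f_0(x)+y_1^2+\dots+y_\rho^2$ in suitable coordinates, where $f_0$ is zero or has multiplicity at least $3$. If $f_0\neq0$, then Theorems~\ref{thm:acampo} and~\ref{thm:join} give $\tau_1(f)=-1$ and $\tau_2(f)=(-1)^{\rho-1}$. If $f_0=0$, then $F_f\simeq S^{\rho-1}$, the monodromy is the antipodal map, and the same formulas hold.

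\medskip

\noindent (b) implies (c):

Let $D$ be the datum with the group $G_{-1-j}$ and the polynomial $P_{-1-j}$ in degree $j$. Then $s_k(D)=-\tau_k$, so that $s_1(D)=1$ and $s_2(D)=\pm1$. We claim that $D\in\cR$.

Write $D$ as a sum of elementary data. The value of $s_1$ is $1$ on positive data, $-1$ on negative data, and $0$ on neutral data. Hence, there is exactly one more positive summand than there are negative ones. Set aside one positive summand $U_0$, and match the others with the negative summands in any way. This gives
$$
D=U_0\oplus B_1\oplus\dots\oplus B_e,
$$
where each $B_i$ is either neutral or of the form $U\oplus\Sigma U'$ with $U$ and $U'$ positive. By \eqref{eq:neutral} and Lemma~\ref{lem:weights}, each $s_2(B_i)$ is $0$ or $\pm2$.

Put $\epsilon:=s_2(U_0)=\pm1$. Since $s_2(D)=\pm1$, the sum of the $s_2(B_i)$ is $0$ or $-2\epsilon$. Thus, the value $-2\epsilon$ occurs either as often as the value $2\epsilon$ or once more. Order the $B_i$ so that the non-zero values alternate, beginning with $-2\epsilon$. Then every partial sum $U_0\oplus B_1\oplus\dots\oplus B_i$ has $s_2=\pm1$. Starting from $U_0\in\cR$, Propositions~\ref{prop:three} and~\ref{prop:neutral} show inductively that every partial sum lies in $\cR$. This proves the claim.

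Suppose, then, that $(\C^n,f)$ realizes $\Sigma^{2d}D$. After adding two squares, we may assume that $f\neq0$. By Lemma~\ref{lem:dual}, $f$ satisfies (a) with $N=2n-2d$, and $F_f$ is stably a bouquet of spheres and Moore spaces. By Theorem~\ref{thm:join}, each further pair of squares increases $N$ by $2$ and suspends $F_f$ twice. A stable equivalence of finite complexes becomes a homotopy equivalence after sufficiently many suspensions, and (c) follows.
\end{proof}

\bigskip

We can eliminate the monodromy from the statement. Put
$$
S(0)=\{0\},\qquad S(1)=\{1\},\qquad S(2)=\{-2,-1,2\},\qquad S(3)=\{-1,0,3\}.
$$
For even $b\geq4$, let $S(b)$ consist of the integers from $-b$ to $b$ other than $b-1$. For odd $b\geq5$, let $S(b):=1+S(b-1)$.

\begin{cor}\label{cor:betti}
A finitely generated graded abelian group, with Betti numbers $b_j$, is isomorphic after some shift to the reduced homology of the Milnor fiber of a singular germ if and only if there are $c_j\in S(b_j)$ such that $\sum_j(-1)^jc_j=\pm1$. The same condition determines which bouquets of spheres and Moore spaces have an iterated suspension which is homotopy equivalent to such a Milnor fiber.
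\end{cor}

\begin{proof}
We first check that $S(b)$ is the set of values of $p_2$ on products of cyclotomic polynomials of total degree $b$. The cyclotomic polynomials of degree at most $4$ have $n=1,2,3,6,4,5,10,8,12$, and the corresponding values of $p_2$ are $1,1,-1,-1,-2,-1,-1,0,2$. This settles $b\leq4$. A product of odd degree has a linear factor, which reduces the odd case to the even case. For even $b\geq6$, multiplication by $\Phi_1^2$ and by $\Phi_4$ produces all of the listed values by induction. No others occur, since $|p_2(\Phi_n)|\leq2$ for all $n$, and so the non-negative integer $\deg\Phi_n-p_2(\Phi_n)$ is never $1$.

The condition is unaffected by shifts, and so its necessity follows from Theorem~\ref{thm:main}. Conversely, choose $P_j$ of degree $b_j$ with $p_2(P_j)=c_j$, so that $\tau_2=\pm1$. Each cyclotomic factor has $p_1\in\{0,\pm1\}$ and $p_1\equiv p_2$ modulo $2$. Hence, the total number of factors with $p_1\neq0$ is odd. Negating the roots of a factor changes the sign of its $p_1$ and preserves its $p_2$. We may therefore arrange that $\tau_1=-1$, and apply Theorem~\ref{thm:main}. The last statement follows, since a simply connected bouquet of spheres and Moore spaces is determined up to homotopy by its homology.
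\end{proof}

For example, no Milnor fiber has the rational homology of $S^d\vee S^{d+2}\vee S^{d+4}$, although this space has a self-equivalence of order at most $2$ with Lefschetz number zero. On the other hand, for fixed integers $i$ and $k$, both $S^d\vee S^{d+2i+1}\vee S^{d+2k+1}$ and $S^d\vee S^d\vee S^{d+k}$ are Milnor fibers, up to homotopy, for all large $d$.

\medskip

Recall that the zeta function of $f$ is $\zeta_f(t):=\prod_j\det\big(1-tT\,|\,H_j(F_f;\Q)\big)^{(-1)^j}$. By the monodromy theorem, it can be written uniquely as a finite product $\prod_{k\geq1}(1-t^k)^{e_k}$ with $e_k\in\Z$.

\begin{cor}\label{cor:zeta}
A finite product $\prod_{k\geq1}(1-t^k)^{e_k}$, with $e_k\in\Z$, is the zeta function of a singular germ if and only if $e_1=0$ and $e_2\in\{0,1\}$.
\end{cor}

\begin{proof}
The Lefschetz numbers of $T$ and $T^2$ are $e_1$ and $e_1+2e_2$, which gives the necessity. Conversely, let
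$$
P_0=\prod_{e_k>0}(t^k-1)^{e_k},\qquad P_1=(t-1)\prod_{e_k<0}(t^k-1)^{-e_k},
$$
let $G_0$ and $G_1$ be free of the corresponding ranks, and let the other groups be zero. Then $\tau_1=-1$ and $\tau_2=2e_2-1=\pm1$. In the zeta function of the germ given by Theorem~\ref{thm:main}, the extra factor $t-1$ cancels the contribution of $H_0$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:main} is a stable statement, and the shift cannot simply be dropped; for instance, $\widetilde H_0$ is always free. We have not determined the least possible $N$ or the least number of variables. The theorem also prescribes only the characteristic polynomials of the monodromy. All of our examples have monodromy of finite order, and we leave open which Jordan forms, and which integral representations, occur.
\end{rem}

\end{document}
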